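# Large-Scale Geometry of Sliding Random-Periodic Strings and Particle Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the large-scale part of the zero-temperature roughness diagram for two driven systems: an elastic string in a medium of period $M$, and a chain of $N$ particles with mean spacing $M$ in a non-periodic medium. The two have been argued to share one diagram, ending in the roughness exponent $3/2$. For the string we prove a stronger statement at every positive velocity and every disorder strength. The profile has a Gaussian scaling limit, whose amplitude is fixed by the sample-to-sample fluctuations of the driving force. For the chain the diagram is different. The threshold converges to the random-manifold critical force, independently of $M$, and above it the velocity is of order $M/(M+\ln NM)$. Beyond a new length, exponentially large in $M$, almost all particles condense in a single trap and the roughness exponent is $1$.

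## I. Introduction

Domain walls, charge-density waves and vortex lattices are elastic objects that move through frozen disorder. At zero temperature they stay pinned below a threshold force and slide above it. Their shape is described by a roughness exponent $\zeta$, which depends on the correlations of the pinning force along the direction of motion. Short-range correlations define the random-manifold (RM) class, and periodic correlations define the random-periodic (RP) class.

Bustingorry, Kolton and Giamarchi [1] studied media whose period $M$ is much larger than the range of the pinning force. From simulations and scaling arguments they obtained a diagram with RM regimes at short distances and an RP regime at long distances, where $\zeta=3/2$ in one dimension at all velocities. They argued that the same diagram describes a chain of particles with spacing $M$, even though the strains it predicts grow without bound.

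The exponent $3/2$ is attributed to a static random force generated by the motion, on the basis of scaling and renormalization-group calculations [2–4]. The closest rigorous result we know is that of Kaspar and Mungan [5]. For a toy model at threshold, they showed that the strain converges to a Brownian bridge. We know of no such result for sliding states.

Chains of identical particles are usually assigned to the RP class, with two reservations in the literature. Cule and Hwa [6] remarked that a harmonic model could in principle, at strong disorder, have a phase with all particles in a finite region. Chen *et al.* [7] found numerically a transition between rough and flat sliding phases in a coarse-grained equation with a convective term.

Here we treat both microscopic models without approximation. For the string we obtain the full limiting law of the sliding profile. For the chain we obtain the threshold, the order of the velocity and the limiting shape, and we find that the equivalence with the string fails.

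### Outline of the paper

Section II defines the models and Sec. III states the results. The string is treated in Sec. IV. Section V gives the threshold and velocity of the chain, and Sec. VI proves condensation. Sections VII and VIII contain the discussion and conclusions. An estimate on static configurations is proved in the Appendix.

## II. Strings and chains with localized disorder correlations

We set the friction, the elastic constant and the range of the disorder to one. Let $\psi\ge0$ be smooth, even and supported in $[-\frac12,\frac12]$, with $\psi(0)>0$ and arbitrary amplitude. The pinning force is $F=\varphi*W$, where $W$ is Gaussian white noise and $\varphi=\psi$ (random field) or $\varphi=\psi'$ (random bond). We write $g=-F$ and $\nabla^2u_n=u_{n+1}-2u_n+u_{n-1}$.

The **string** obeys
$$\dot u_n=\nabla^2u_n+F_n(u_n)+f,\qquad u_{n+L}=u_n,\tag{1}$$
with the $F_n$ built from independent noises on a circle of length $M\ge1$. The **chain** obeys
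$$\dot x_n=\nabla^2x_n+F(x_n)+f,\qquad x_{n+N}=x_n+\Lambda,\tag{2}$$
with a single noise on a ring of length $\Lambda=NM$. Its displacements are $u_n=x_n-nM$. The structure factor of a sample is $S_q=L^{-1}|\sum_ne^{iqn}u_n|^2$, with $L=N$ for the chain. We put $\hat q=2\sin(q/2)$.

We use the following results of Middleton [8] and of Baesens and MacKay [9]. The dynamics preserves the order between two configurations, and the mean velocity $v$ does not depend on the initial state. If $v>0$, there is an attracting *sliding state*, unique up to a time shift. In it all velocities are positive, and the motion repeats after an advance by one period of the medium.

The velocity is continuous in the applied forces. Indeed, displacements over successive times are additive up to a bounded error, so $v$ is a locally uniform limit of continuous functions. Where positive, $v$ is strictly increasing in the force on each site. Otherwise two sliding states with equal velocities and ordered, unequal forces could be shifted in time until they touch, contradicting the maximum principle.

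We also use *tilt symmetry*: translating independent media by deterministic amounts does not change their joint law.

Finally, take independent non-periodic media $g_n$. A sequence is *admissible* if
$$\nabla^2u_n\le g_n(u_n)-f.\tag{3}$$
Such a sequence is a barrier to forward motion. As in Ref. [10], pinning of an initially flat line is expressed by the existence of a nonnegative barrier. The RM critical force $f_{\rm RM}$ is the supremum of the forces for which a nonnegative admissible sequence on $\mathbb Z$ exists almost surely. We will see that $0<f_{\rm RM}<\infty$.

## III. Large-scale roughness diagram

Let $\mathcal B$ be standard Brownian motion and $\beta(r)=\mathcal B(r)-r\mathcal B(1)$ its bridge.

**Theorem 1 (string).** *Fix $M$ and $v>0$. Let $f_L$ be the force at which the sample slides with velocity $v$, and let $p_n=u_{n+1}-u_n$ at any instant of the sliding state. There are constants $f_v$ and $0<\sigma<\infty$ such that, in law as $L\to\infty$,*
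$$\Big(\sqrt L\,(f_L-f_v),\ \frac{p_{\lfloor Lr\rfloor}}{\sqrt L}\Big)\to\sigma\Big(\mathcal B(1),\ \beta(r)-\int_0^1\beta\Big),\tag{4}$$
*with the uniform topology in $r\in[0,1]$. For $q=2\pi k/L$ with $k\neq0$ fixed,*
$$\lim q^4\,\mathbb E S_q=\lim L\,\mathrm{Var}f_L=\sigma^2.\tag{5}$$

**Theorem 2 (chain).** *Fix $f\ge0$ and let $\Lambda\to\infty$ with $M\ge1$ and $N\ge M^3$. The following hold with probability tending to one, with constants $c,C>0$ depending only on $f$ and $\varphi$.*

*(i) If $f<f_{\rm RM}$, the chain is pinned.*

*(ii) If $f>f_{\rm RM}$, the chain slides and*
$$\frac{cM}{M+\ln\Lambda}\le v\le\frac{CM}{M+\ln\Lambda}.\tag{6}$$

*(iii) If $f>f_{\rm RM}$ and $M\ge C\ln\Lambda$, then $cM\le x_{n+2}-x_n\le CM$ throughout the sliding state.*

*(iv) If $f>f_{\rm RM}$, a fixed arc of length $4$ contains all but $CNM/\ln\Lambda$ particles at every instant of the sliding state.*

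The chain therefore has a crossover at a size $\Lambda_J$ with $\ln\Lambda_J$ of order $M$.

We show below that the particles of a sliding chain stay ordered. For $\ln\Lambda\gg M$, part (iv) then says that a total length $\Lambda-O(1)$ is carried by $o(N)$ consecutive bonds. The profile $u_n$ is thus a sawtooth. Since $\hat q^2S_q=N^{-1}|\sum e^{iqn}(x_{n+1}-x_n)|^2$, the mean square width $w^2$ and the modes $q=2\pi k/N$ with $k\ne0$ fixed satisfy, in probability,
$$\frac{w^2}{(NM)^2}\to\frac1{12},\qquad\frac{\hat q^2S_q}{NM^2}\to1.\tag{7}$$

| System | Range | Velocity | Geometry |
|---|---|---|---|
| String | $L\to\infty$ | any $v>0$ | Gaussian, $\zeta=3/2$ |
| Chain | $f<f_{\rm RM}$ | $0$ | pinned |
| Chain | $f>f_{\rm RM}$, $\ln\Lambda\ll M$ | order $1$ | density of order $1/M$ everywhere |
| Chain | $f>f_{\rm RM}$, $\ln\Lambda\gg M$ | order $M/\ln\Lambda$ | sawtooth, $\zeta=1$ |

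## IV. The sliding string

In this section constants may depend on $M$ and $v$.

### A. Locality of the friction force

A *local state* on $I=\{1,\dots,n\}$ is a family of increasing functions $u_0,\dots,u_{n+1}$ that advance by $M$ in time $M/v$ and solve Eq. (1) on $I$. Each $u_j(t)-vt$ stays within $M/2$ of its time average. Each slope $p_j$ therefore stays within $M$ of its average $\bar p_j$.

**Lemma 1.** *For two local states with the same medium, $f$ and $v$, the values of $\bar p_n-\bar p_0$ differ by at most $5M$.*

*Proof.* Otherwise we can name the states $u,u'$ and choose an integer $k$ so that
$$\bar p_0-\bar p_0'-kM>2M,\qquad\bar p_n-\bar p_n'-kM<-2M.$$
The time-periodic function $w_j(t)=u_j(t)-u_j'(t+t_0)-kMj$ then satisfies $w_1>w_0$ and $w_n>w_{n+1}$ for all $t$ and $t_0$. Choose $t_0$ so that $\max_{j,t}w_j(t)=0$.

At a maximizing time, take the leftmost maximizing site, which lies in $I$. There $\dot w_j=0$ and $\nabla^2w_j<0$, while the two pinning forces agree by periodicity. This contradicts Eq. (1). ∎

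We now choose a reference state. Close $I$ into a ring by adding one site without disorder, and adjust the constant force on that site so that the velocity is $v$. Let $\Phi_I(f)$ be the resulting value of $\bar p_n-\bar p_0$. It equals the adjusted force minus $v$, so it is continuous and nonincreasing in $f$. It depends only on the medium in $I$, and
$$|\Phi_I(f)|\le\sum_{j\in I}\big(\max|F_j|+|f-v|\big).$$
Translating $u_j$ by $\frac f2j(n+1-j)$ shows that $\Phi_I(f)$ has the law of $\Phi_I(0)-nf$.

By Lemma 1, every local state satisfies
$$|\bar p_b-\bar p_a-\Phi_{(a,b]}(f)|\le5M.\tag{8}$$
Hence $|\Phi_{I\cup I'}-\Phi_I-\Phi_{I'}|\le10M$ for adjacent intervals. Writing $\Phi_n=\Phi_{(0,n]}$, Fekete's lemma gives a constant $f_v$ with
$$|\mathbb E\Phi_n(f)-n(f_v-f)|\le10M.\tag{9}$$

### B. Gaussian limit

Let $\phi_I=\Phi_I-\mathbb E\Phi_I$. Partition $I$ into $k$ intervals and merge neighbors in pairs, repeatedly. Stage $i$ produces $O(k2^{-i})$ independent centered errors, each bounded by $20M$. Summing over the stages gives, for every $p\ge2$,
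$$\Big\|\phi_I-\sum_{j=1}^k\phi_{I_j}\Big\|_p\le C_pM\sqrt k.\tag{10}$$

Taking single sites gives $\|\phi_n\|_p\le C_p\sqrt n$, uniformly in $f$. Taking blocks of length $m$ approximates $\phi_n/\sqrt n$ by a normalized sum of independent terms, with error $O(m^{-1/2})$. Letting $n\to\infty$ and then $m\to\infty$, we obtain three facts:

- $\mathrm{Var}\,\phi_n/n$ converges to a finite limit $\sigma^2$.
- $B_L(r)=L^{-1/2}\phi_{\lfloor Lr\rfloor}(f_v)$ converges to $\sigma\mathcal B$ in finite-dimensional distributions.
- $\max_{n\le L}\|\phi_n(f)-\phi_n(f_v)\|_2=o(\sqrt L)$ when $f\to f_v$ and $L\to\infty$, because a fixed block is continuous in $f$.

With Eq. (9), this gives for fixed $r$ and $\kappa$
$$L^{-1/2}\Phi_{\lfloor Lr\rfloor}(f_v+\kappa L^{-1/2})=B_L(r)-\kappa r+o(1)\tag{11}$$
in probability. Monotonicity makes the error locally uniform in $\kappa$.

On the closed string, Eq. (8) gives $|\Phi_L(f_L)|\le5M$. Put $\kappa_L=\sqrt L(f_L-f_v)$. Monotonicity and the moment bounds give $\mathbb P(|\kappa_L|\ge j)\le C_pj^{-p}$ for all $p$. Equations (8) and (11) then yield
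$$\kappa_L=B_L(1)+o(1),\qquad L^{-1/2}(\bar p_{\lfloor Lr\rfloor}-\bar p_0)=B_L(r)-rB_L(1)+o(1).$$

When $j-1\le|\kappa_L|<j$, the value $\Phi_I(f_L)$ lies between the two values $\Phi_I(f_v\pm jL^{-1/2})$. The Cauchy–Schwarz inequality and a sum over $j$ give $\|\bar p_b-\bar p_a\|_p\le C_p|b-a|^{1/2}$. This provides tightness and convergence of moments.

Equation (4) follows from $\sum\bar p_n=0$ and $|p_n-\bar p_n|\le M$. Equation (5) follows because the $k$th Fourier coefficient of $\beta$ has mean square $(2\pi k)^{-2}$.

### C. The amplitude does not vanish

Consider the reference state of a single site $j$. When $u_j$ crosses the maximum of $g_j$, we have $\nabla^2u_j>\max g_j-f$. Hence $\Phi_{\{j\}}\ge\max g_j-f-2M$, so this random variable is unbounded.

Split $(0,n]$ into $\{j\}$ and the parts on either side. By Eq. (8), $\mathbb E[\Phi_n|F_j]$ is within $15M$ of $\Phi_{\{j\}}$ plus a constant. These conditional expectations are orthogonal projections of $\Phi_n$. With $\Phi,\Phi'$ independent copies of $\Phi_{\{j\}}$, we get
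$$\frac{\mathrm{Var}\,\Phi_n}n\ge\frac1n\sum_j\mathrm{Var}\,\mathbb E[\Phi_n|F_j]\ge\tfrac12\,\mathbb E\big(|\Phi-\Phi'|-30M\big)_+^2>0.$$
This proves Theorem 1. In particular, the random force is generated even for random-bond disorder, where each $F_j$ averages to zero over a period.

## V. Threshold and velocity of the chain

### A. Build-up of tension

For a sequence $u_n$, let $s_n=u_{n+1}-u_n$ be its spacings, or tensions. Let $d_n=(\nabla^2u_n-g_n(u_n)+f)_+$ measure its violation of Eq. (3). The next lemma holds both for independent media and for a single medium $g_n=g$ on the line. It is proved in the Appendix.

**Lemma 2.** *There is $f_*\in(0,\infty)$, the same in both cases, with the following properties.*

*(a) Let $0\le f<f_*$. With probability tending to one as $K\to\infty$, there is an increasing sequence, admissible for $n\ge1$, with $u_0=0$, $u_1=K$ and $\liminf s_n/n>0$.*

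*(b) Let $f>f_*$. There are $A,K_0,\lambda,\mu>0$ such that, for each unit square $Q$ and each $k\ge0$, all sequences with $(u_0,u_1)\in Q$ satisfy*
$$s_n-s_0\le k-\mu n+A\sum_{j=1}^nd_j\tag{12}$$
*outside an event of probability at most $Ce^{-\lambda k}$. In a single medium this is asserted only when $s_0,\dots,s_n\ge K_0$.*

It follows that $f_*=f_{\rm RM}$. For $f<f_*$, choose $u_0\ge0$ with $g_0(u_0)\ge f+2K$ and apply (a) in both directions. For $f>f_*$, Eq. (12) sends every admissible sequence to $-\infty$.

To prove Theorem 2(i), search in unit steps from $0$ and from $\Lambda/2$ for the first points $a_1,a_2$ where $g\ge f+K$. From each, launch the sequence of Lemma 2(a) and truncate it at the other point. Each piece uses a proper arc, on which the medium has the same law as on the line. Each contains $O(\sqrt\Lambda)=o(N)$ particles.

Truncation preserves admissibility, and so does placing all remaining particles at $a_1$. We obtain a barrier for Eq. (2), with probability arbitrarily close to one. Its mirror image at $f=0$ excludes backward motion.

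From now on $f>f_{\rm RM}$.

### B. The sliding state as a traveling wave

Relabeling $n\to n+1$ maps the sliding state to a sliding state. By uniqueness it is a time shift. Hence $x_n(t)=X(n+Jt)$, where $J=v/M$ is the particle current, $X'>0$, $X(z+N)=X(z)+\Lambda$, and
$$JX'(z)=X(z+1)-2X(z)+X(z-1)+V(X(z)),\qquad V=f+F.\tag{13}$$
In particular all spacings $s_n=x_{n+1}-x_n$ are positive. For $y=X(z)$ we define the two-particle gap $\omega(y)=X(z+2)-X(z)$.

For any interval $I$, the time average of $\sum_{x_n\in I}\dot x_n$ is $J|I|$. So there is a *quiet instant* for $I$, at which
$$\sum_{x_n\in I}d_n\le\sum_{x_n\in I}\dot x_n\le J|I|.\tag{14}$$
This remains true if the chain is driven by a force larger than the $f$ used to define $d_n$.

### C. A slow chain is dilute almost everywhere

**Lemma 3.** *There are $\theta\in(0,\frac12]$ and, for all large $K$, events $\mathcal E_K(y)$ of probability at most $e^{-cK}$, determined by $W$ on $[y-1,y+CK^3]$, with the following property. If a sliding state at a force at least $f$ has $J\le\theta/K$ and $\omega(y)\le K$, then $\mathcal E_K(y)$ occurs.*

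*Proof. Step 1: halving the gap.* Put $D=1+2/\mu$ and take $\theta\le1/[100A(D+1)]$. Call the window $I=[y,y+DK^2+K]$ *regular* if both of the following hold:

- $g\le K/100$ on $I$.
- Equation (12) holds with $k=K/100$ for all sequences with $x_0,\dots,x_n\in I$, $s_0\le2K$ and spacings at least $K_0$.

Regularity fails with probability at most $CK^3e^{-cK}$. We claim that in a regular window
$$\omega(y)\le K\quad\Longrightarrow\quad\omega(y+DK^2)\le K/2.\tag{15}$$

Take a quiet instant, so that $\sum d_n\le K/(100A)$, where we may assume $A\ge1$. The first particle in $I$ has spacing at most $K$. One step raises the spacing by at most $K/50$. Along a run of spacings at least $K_0$ starting at $i$, Eq. (12) gives
$$s_n\le s_i+K/50-\mu(n-i).$$
The initial run therefore ends before $y+DK^2$. All later spacings in $I$ are at most $K_0+K/25\le K/6$. Three consecutive spacings cover the gap in Eq. (15), which proves the claim.

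*Step 2: a trial that excludes $\omega(y)\le K$.* Apply Eq. (15) successively at levels $K,K/2,\dots$, until the level falls below a large constant $K_1$. With probability at least $3/4$ all the windows used are regular. We then have $\omega(y_1)\le K_1$ at a deterministic point $y_1\le y+\frac43DK^2$. These events depend only on the noise to the left of $y_2=y_1+2K_1+1$.

Let $\mathcal W$ be the primitive of $W$ that vanishes at $y_2$. Then
$$|g(x)|\le\|\varphi'\|_1\sup_{|x'-x|\le1/2}|\mathcal W(x')|.$$
We require $|\mathcal W|$ to be below a large constant on $[y_1-1,y_2]$, which has probability at least $3/4$. We also require $|\mathcal W|\le f/(2\|\varphi'\|_1)$ on $[y_2,y_2+\ell]$. This last event is independent of the others and has positive probability for every constant $\ell$.

Take a quiet instant for $[y_1,y_2+\ell]$. For large $K$ the velocities there sum to at most one. The last particle before $y_2+1$ then has a spacing bounded by a constant independent of $\ell$. Beyond it, and up to $y_2+\ell-1$, we have $g\le f/2$, so
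$$s_n-s_{n-1}\le\dot x_n-f/2.$$
If $\ell$ is large, a spacing becomes negative, which is impossible. The trial thus excludes $\omega(y)\le K$ with a probability $p_0>0$ independent of $K$.

*Step 3: repetition.* Start trials at $y+2iDK^2$ for $0\le i<K$. They are independent. If the $O(K)$ intervening windows at level $K$ are regular, Eq. (15) carries the bound $\omega\le K$ to the start of every trial. Let $\mathcal E_K(y)$ be the event that one of these windows is irregular or that all trials fail. Its probability is at most $CK^4e^{-cK}+(1-p_0)^K$. ∎

We will take $K$ of order $M+\ln\Lambda$. Then $K^3\ll\Lambda$, and $\max g\le K/100$ with high probability. For $J\le\theta/K$ this gives
$$\omega(y)\le K/10\quad\Longrightarrow\quad\mathcal E_K(y')\text{ occurs for all }y'\in[y,y+2].\tag{16}$$
To see this, take a quiet instant for $[y,y+2K]$. The first spacing is at most $K/10$, and any spacing contained in $[y,y']$ is at most $2$. Each step adds at most $K/100+1$. Hence $\omega(y')\le K$, and Lemma 3 applies.

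### D. Bounds on the velocity

*Lower bound.* Take $K=C_1(M+\ln\Lambda)$ with $C_1\ge20$ large. With high probability no $\mathcal E_K(y)$ occurs at an integer point. In any sliding state some point has $\omega\le2M\le K/10$. By Eq. (16), every sliding state at a force at least $f$ has $J>\theta/K$. The velocity is continuous in the force and positive at large force, so $v\ge\theta M/K$ at $f$ itself.

*A large spacing exists.* Let $y_n=a$ for $n\le0$ and $y_n=a+n(n+1)$ for $n>0$. The event that $g(y_n)\ge f+2$ for $0\le n\le m$ has probability $p^{m+1}$, with $p>0$. For $m=\lfloor c\ln\Lambda\rfloor$ and $c$ small, it occurs for some $a$ with high probability. The sequence $y_n$ is then admissible for $n\le m$.

Increase $z$ from $-\infty$ until $X(z+n)$ first touches $y_n$ for some $n\le m+1$. A contact at $n\le m$ would give $X'\le0$ by Eq. (13). So the contact is at $m+1$, and the largest spacing $s^*=\max_z[X(z+1)-X(z)]$ is at least $2(m+1)$. Therefore
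$$s^*\ge\max(M,c\ln\Lambda).\tag{17}$$

*A large spacing forces a small current.* Define
$$H(z)=\int_{z-1}^zX'(z')\,[X(z'+1)-X(z)]\,dz'.$$
Differentiating and using Eq. (13) gives
$$H'=JX'^2-V(X)X'.\tag{18}$$
We also have $H\le\frac14[X(z+1)-X(z-1)]^2$. When $X(z)$ is the midpoint of the largest spacing, $H\ge s^{*2}/4$. Write $\max H=h^2$, so that $h\ge s^*/2$.

Gaussian tails and a union bound give, with high probability,
$$\int_y^{y+\ell}V\le2f\ell+C\ln\Lambda\qquad\text{for all }y\text{ and }\ell\ge0.$$
Start at the maximum of $H$ and let $X$ advance by $\ell=h^2/(8f)$. Along the way $\int V\le h^2/2$. By Eq. (18), $H\ge h^2/2$ there, and so $X(z+1)-X(z-1)\ge h$.

The advance therefore takes a $z$-interval of length $Z\le2\ell/h+2\le C\ell/h$. Since $H$ cannot exceed its initial value, the Cauchy–Schwarz inequality gives
$$J\ell^2/Z\le J\int X'^2dz\le\int V\,dy\le4f\ell.$$
Thus $J\le C/s^*$. Together with Eq. (17), this completes the proof of Theorem 2(ii).

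Now fix $K=c_1(M+\ln\Lambda)$, with $c_1$ so small that $J\le\theta/K$. If $M\ge C\ln\Lambda$, then with high probability no $\mathcal E_K$ occurs at an integer point. Equation (16) gives $\omega>K/10$ everywhere, while $s^*\le C/J\le CM$. This proves Theorem 2(iii).

## VI. Condensation of the chain

We keep this last value of $K$. Let $\mathcal N$ be the event that, everywhere on the ring,
$$|V|,|V'|,|V''|\le\ln\Lambda,\qquad|V|+|V'|\ge3\Lambda^{-2}.$$
Its probability tends to one. For the last condition, use a grid of mesh $\Lambda^{-2}/\ln\Lambda$ and the bounded density of $(V,V')$. On $\mathcal N$ we also have $J\le v\le\ln\Lambda$.

Put $\epsilon=\Lambda^{-30}$. Call $X(z)$ a *stall point* if $\Omega(z)=X(z+2)-X(z-1)\le\epsilon$. The set of stall points does not depend on time.

### A. Almost all particles are at stall points

Let $I_n=[x_{n-1},x_{n+2}]$. Integrating Eq. (13) over a unit interval shows that $|V|\le(1+J)|I_n|$ somewhere in $I_n$. Hence
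$$|V|\le3|I_n|\ln\Lambda\quad\text{on }I_n.\tag{19}$$

At most $50\Lambda/K$ particles have $x_{n+4}-x_{n-1}>K/10$. For any other particle, $\omega\le K/10$ on $I_n$, so $\mathcal E_K(y+2)$ occurs for all $y\in I_n$. If this particle is not at a stall point, then $|I_n|>\epsilon$, and Eq. (19) gives
$$\int_{I_n}\frac{\mathbf 1_{\mathcal E_K(y+2)}}{|V(y)|+\epsilon}\,dy\ge\frac1{4\ln\Lambda}.$$

The intervals $I_n$ cover the ring three times. At every instant, the number of such particles is therefore at most $12\ln\Lambda$ times the same integral over the ring. Since $V(y)$ is independent of $\mathcal E_K(y+2)$, this bound has expectation at most
$$C\Lambda e^{-cK}\ln\Lambda\,\ln(1/\epsilon)\le\Lambda^{1-c'}.$$
By Markov's inequality, with high probability all but $C\Lambda/\ln\Lambda$ particles are at stall points at all times.

### B. Stall points are stable

Let $y$ be a stall point and $r=\Lambda^{-2}/\ln\Lambda$. By Eq. (19), $|V(y)|\le3\epsilon\ln\Lambda$. On $\mathcal N$ it follows that $|V'|\ge\Lambda^{-2}$ within distance $r$ of $y$.

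To find the sign, minimize $\Omega(z)$ subject to $|X(z)-y|\le r/2$. The minimizer gives a stall point, which must lie within $6\epsilon\Lambda^2\ln\Lambda$ of $y$. It is therefore interior to the constraint, and so are its neighbors $z\pm1$. Thus $\Omega'=0$ and $\nabla^2\Omega\ge0$ in the identity
$$J\Omega'=\nabla^2\Omega+V(X(z+2))-V(X(z-1)).$$
So $V$ is decreasing there, and
$$V'\le-\Lambda^{-2}\quad\text{within distance }r\text{ of every stall point.}\tag{20}$$

### C. There is only one trap

Two distant stall points would cut the ring into two nearly decoupled arcs carrying the same current. We show that this requires a fine tuning of the disorder. The argument combines a comparison of fronts, as in Ref. [11], with an average over one parameter, as in Wegner's estimate [12].

Fix points $a,b$ of a grid of mesh $\rho=\Lambda^{-6}$ that cut the ring into arcs of length at least $3$. Choose a function $\nu$ of zero mean, with $|\nu|\le\Lambda$, such that:

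- $\nu\ge1$ on $(a,b)$ and $\nu\le-1$ on the other arc;
- $|\nu|=1$ within distance one of $a$ and $b$.

Then $\chi=\psi*\nu$ has the sign of $\nu$. Its modulus is comparable to the distance to $\{a,b\}$ when that distance is below $1/2$, and is at least $c$ elsewhere.

We have $\chi=\varphi*e$, where $e$ is $\nu$ for random-field disorder and a periodic primitive of $\nu$ for random-bond disorder. In both cases we can take $\|e\|_2\le\Lambda^{3/2}$. Separating the component of $W$ along $e$ gives
$$V=V_\eta=V_0+\eta\chi,$$
where $\eta$ is Gaussian, independent of $V_0$, with density at most $\Lambda^{3/2}$.

**Lemma 4.** *Fix $V_0$. Consider the set of $\eta$ for which $\mathcal N$ holds and the chain slides with stall points within $\rho$ of both $a$ and $b$. This set has diameter at most $\Lambda^6\epsilon$.*

*Proof.* Let $\eta$ and $\eta'=\eta+t$, with $t>0$, belong to the set, with waves $(X,J)$ and $(Y,J')$. Suppose $J'\le J$. The opposite case is identical after exchanging the two waves and the two arcs.

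On $\mathcal N$ we have $t\le C\ln\Lambda$, so $\delta=t\Lambda^{-3}\ll r$. We claim that
$$V_{\eta'}(y-\delta)-V_\eta(y)\ge\tfrac12t\Lambda^{-5}\qquad\text{for }y\in[a-\rho,b+\rho].\tag{21}$$
The left side equals $V_{\eta'}(y-\delta)-V_{\eta'}(y)+t\chi(y)$. Within $r/2$ of $a$ or $b$, it is at least $\delta\Lambda^{-2}-Ct\rho$ by Eq. (20). Elsewhere it is at least $ctr-\delta\ln\Lambda$. Both bounds imply Eq. (21).

Let $b_X$ be a stall point of $X$ near $b$, and $a_Y$ a stall point of $Y$ near $a$. Define
$$\hat X=\min(X,b_X)-\delta,\qquad\hat Y=\max(Y,a_Y).$$
Truncation at a stall point causes an error of at most $\epsilon$ in the lattice Laplacian, and $|V|\le3\epsilon\ln\Lambda$ there. With left derivatives, we thus have for all $z$
$$J\hat X'\le\nabla^2\hat X+V_\eta(\hat X+\delta)+4\epsilon\ln\Lambda,$$
$$J'\hat Y'\ge\nabla^2\hat Y+V_{\eta'}(\hat Y)-4\epsilon\ln\Lambda.$$

The difference $\hat Y-\hat X$ tends to $+\infty$ at both ends, and $a_Y<b_X-\delta$. We can therefore translate $Y$ in $z$ so that $\hat Y\ge\hat X$ with equality somewhere.

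At the contact, $0\le\hat Y'\le\hat X'$ and $\nabla^2\hat Y\ge\nabla^2\hat X$. The point $y=\hat X+\delta$ lies in $[a-\rho,b+\rho]$. Subtracting the two inequalities and using Eq. (21) gives $\frac12t\Lambda^{-5}\le8\epsilon\ln\Lambda$. ∎

There are $O(\Lambda^{14})$ grid pairs. The probability that $\mathcal N$ holds and two stall points are at distance at least $4$ is therefore
$$O(\Lambda^{14}\Lambda^{3/2}\Lambda^6\epsilon)\to0.$$
So all stall points lie in one arc of length $4$. With Sec. VI A, this proves Theorem 2(iv).

## VII. Discussion

### A. Why the two systems differ

The particles of a sliding chain follow one trajectory and cannot overtake each other. Positivity of the spacings alone gives $S_q\le NM^2/\hat q^2$ for $q\neq0$. This already excludes $\zeta=3/2$ at the scale of the system, and Eq. (7) shows that long chains saturate the bound. The string has no such constraint. Nothing here prevents the chain from showing the exponent $3/2$ over intermediate scales, as it does in the data of Ref. [1].

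### B. Relation to other results

The bridge in Eq. (4) is the one found at threshold in the toy model of Ref. [5]. Theorem 1 shows that it governs the whole sliding phase of the full dynamics. Equation (5) allows the roughness amplitude to be measured from transport alone. Force fluctuations at threshold were related to the renormalized disorder in Ref. [13].

The condensate resembles the jam at the slowest site of disordered hopping models [14]. It also realizes the possibility raised in Ref. [6], but it needs no strong disorder and occurs at every force above threshold. As noted there, an excluded volume would forbid a condensate of bounded size. Our theorem concerns the harmonic model of Ref. [1].

### C. Scope of the results

The proofs are for one dimension, zero temperature and Gaussian disorder. Unbounded pinning forces are used to show $\sigma>0$ and to construct traps, so bounded disorder may behave differently. We have not derived the RM exponents or the intermediate crossover lengths of Ref. [1]. Nor have we determined the shape of the chain exactly at threshold.

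## VIII. Conclusions

A sliding random-periodic string has a Gaussian scaling limit with $\zeta=3/2$ at every velocity. A long harmonic chain depins at the random-manifold force, slides at a velocity that vanishes as the inverse logarithm of its size, and condenses into a sawtooth with $\zeta=1$. Its roughness diagram thus contains a further sector, beyond a length exponential in $M$, that the string does not have.

## Appendix: Proof of Lemma 2

We treat the index $n$ as a time. Related constructions are the path counting of Dondl and Scheutzow [15] and the layer percolation of Hoffman, Johnson and Junge [16].

### 1. A crude bound

Take independent media and $0<\lambda\le1$. Group sequences by their cells $k_j=\lfloor u_j\rfloor$, and note that $|\nabla^2k_j-\nabla^2u_j|\le2$. Summing over the integers $\nabla^2k_j$ gives, for fixed initial cells,
$$\sum_{\rm cells}\mathbb E\sup\exp\Big[\lambda\sum_{j=1}^m\big(2|g_j(u_j)|-\tfrac12|\nabla^2u_j|\big)\Big]\le(C/\lambda)^m.\tag{A1}$$
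The same bound holds in a single medium for sequences with spacings at least $3$.

Call a block of $m$ steps *tame* if $\sum|\nabla^2u_j|\le m^2$. Tame blocks starting in a given unit square stay in a tube of radius $2m^3$ around a straight line. Put $B=m^{1/4}$. The event that $|g_j|\le B$ throughout the tube fails with probability at most $Cm^4e^{-c\sqrt m}$.

### 2. Concentration of the optimal tension

Clip each $g_j$ to $[-B,B]$. Let $T_f(Q)$ be the largest $s_m$ over admissible sequences of the clipped problem with $(u_0,u_1)\in Q$. Write $T_f$ when $Q=\{(0,0)\}$. By tilt symmetry, $T_f$ has the law of $T_0-mf$. Define
$$f_*=\limsup_{m\to\infty}\mathbb ET_0/m.$$
Taking equality in Eq. (3) shows $f_*\ge0$. Since admissibility implies $\nabla^2u_j\le2|g_j|-|\nabla^2u_j|$, Eq. (A1) shows $f_*<\infty$.

Reveal the media in order. After $j$ steps, the conditional mean of $T_f(Q)$ is an increasing function of the set of reachable pairs $(u_j,u_{j+1})$. Translating this set by $(0,t)$ adds exactly $t$ to the mean, by tilt symmetry of the unrevealed media.

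If $g_j$ is changed, the new reachable set is contained in the old one translated by $(0,2B)$. The martingale increments therefore have range at most $2B$, and Hoeffding's lemma gives
$$\mathbb E\exp\big[\lambda(T_f(Q)-\mathbb ET_f(Q))\big]\le e^{\lambda^2mB^2/2}.\tag{A2}$$

At $f=0$, every pair in $[0,1]^2$ is reachable in two admissible steps from $(-3B-3,-B-1)$. Each step raises the spacing by at most $B$. Hence
$$\mathbb ET_f([0,1]^2)\le\mathbb ET_f+4B+2.\tag{A3}$$

### 3. Proof of (b)

For $A\ge2$ put $w_j=\nabla^2u_j-Ad_j$. Then
$$w_j\le2|g_j(u_j)|-|\nabla^2u_j|,\qquad\sum_{j=1}^nw_j=s_n-s_0-A\sum_{j=1}^nd_j.$$
For unit squares with integer corners, define
$$\mathcal Z(Q)=\sum_{Q'}\mathbb E\sup\exp\Big(\lambda\sum_{j=1}^mw_j\Big),$$
where the supremum is over blocks with $(u_0,u_1)\in Q$ and $(u_m,u_{m+1})\in Q'$. In independent media we may take $Q=[0,1]^2$. Choose $\lambda=m^{-3/4}$.

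By Eq. (A1), the blocks that are not tame contribute at most $e^{-\lambda m^2/2}(C/\lambda)^m$. This tends to zero uniformly in $A$.

Tame blocks end in at most $Cm^5$ squares. As $A\to\infty$ at fixed $m$, compactness reduces their supremum to that over admissible tame blocks. By dominated convergence and Eqs. (A2) and (A3), their contribution is then at most
$$Cm^5\Big[e^{\lambda(\mathbb ET_0-mf+4B+3)}+m^2e^{C\lambda m\sqrt{\ln m}-c\sqrt m}\Big].$$
The second term covers the event that clipping changes the tube, by the Cauchy–Schwarz inequality. For $f>f_*$ the whole expression tends to zero. We can therefore fix $m$, and then $A$, so that $\mathcal Z\le1/2$.

The same bound holds in a single medium for spacings at least $K_0=5m^3$, because the $m$ sections of the tube are then independent. Once the squares at their ends are specified, successive blocks also use independent parts of the medium.

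Multiply over blocks, using Eq. (A1) for the remaining steps. This gives
$$\mathbb E\sup\exp\Big(\lambda\sum_{j=1}^nw_j\Big)\le C\,2^{-n/m}.$$
Markov's inequality and a sum over $n$ prove Eq. (12) for small $\mu$.

### 4. Proof of (a)

For $f<f_*$, choose a large $m$ with $\mathbb ET_f\ge cm$. In independent media, extend the sequence block by block. First inspect the tube around the straight continuation of the last two points.

- If $|g_j|\le B$ in the tube, follow an optimizer of the clipped problem. It satisfies $\sum|\nabla^2u_j|\le m(3B+f)$. It is therefore tame, determined by the inspected data, and admissible for the true media.
- Otherwise, take equality in Eq. (3) at each step.

The gains in spacing are independent and identically distributed, with mean $\mathbb ET_f+o(1)>0$. Let $R_i$ be the largest distance from the straight continuation at which block $i$ inspects the medium or places a point. The $R_i$ are also independent and identically distributed, with finite mean.

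By the strong law, the spacing grows linearly while $R_i=o(i)$. So, with probability tending to one as $K\to\infty$, the sequence is increasing and the sets inspected for different indices are more than one unit apart. As long as they are, the procedure has the same law in a single medium. This proves (a) in both cases.

Finally, consider a two-step block that gives up a spacing $t\in[0,1]$ in the first step to improve the second. Its mean gain is
$$\mathbb E\max_{0\le t\le1}[g(-t)-t]-2f,$$
which is positive for small $f>0$. Repeating this block gives an admissible sequence that violates Eq. (12). Hence $f_*>0$. ∎
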